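\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4-1}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Three surface terms at every multiplicity: regularization dependence of W loops with Higgs, photon and Z legs in the unitary gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the regularization dependence of the one-loop W amplitudes with any number of Higgs, photon and Z legs in the unitary gauge. Individual diagrams contain surface terms of unbounded tensor rank. We prove that only three of them survive when the diagrams share a common routing, on or off shell. All Ward identities then hold if and only if the $\gamma\gamma$, $H\gamma\gamma$ and $\gamma\gamma\gamma\gamma$ amplitudes vanish at zero momentum. For real photons we obtain the ambiguity in closed form, both for photon scattering and for two or more photons with any number of Higgs bosons, and show that each amplitude is fixed by its own Ward identity. Gauge invariance in the common routing is strictly weaker than momentum routing invariance, whereas gauge invariance in every routing is equivalent to it. Without a common routing the $H\to\gamma\gamma$ amplitude can be exactly gauge invariant with any value of its non-decoupling constant.
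\end{abstract}

\maketitle

\section{Introduction}

The W loop dominates the decay of the Higgs boson into two photons, and it also contributes to $H\to Z\gamma$, $\gamma\gamma\to HH$ and the scattering of light by light. In the unitary gauge these amplitudes are sums of highly divergent diagrams. One would like to know exactly what a regularization must satisfy in order to evaluate them correctly.

The question drew attention when Gastmans, Wu and Wu \cite{GWW} obtained in four dimensions an $H\to\gamma\gamma$ amplitude that lacks a constant term of the classical result \cite{EGN,SVVZ}. Dimensional Regularization (DReg) confirmed the constant in the unitary gauge \cite{MZW}, while cutoff calculations proved ambiguous \cite{SZC,PPP}. Dedes and Suxho \cite{DS} showed that the divergence drops to a logarithmic one when the three diagrams are routed alike. Cherchiglia, Cabral, Nemes and Sampaio \cite{CCNS} used such a routing within Implicit Regularization (IReg). They found that the ambiguity is a single surface term, which gauge invariance sets to zero, and that gauge invariance likewise fixes the four-photon amplitude of QED. They concluded that gauge invariance and momentum routing invariance (MRI) are equivalent in these two examples, in line with the analysis of QED in \cite{Ferreira}.

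Later work related the violation of the $H\gamma\gamma$ Ward identity to shifts of the Higgs tadpole \cite{dGKV,Guises} and carried the unitary gauge cancellations over to $H\to Z\gamma$ \cite{LSZ,HZg}. The consistency rules of methods in fixed dimension were set out in \cite{BCP}, and current applications of IReg to anomaly-free amplitudes discard all surface terms from the outset \cite{Rosado}. In the wider Epstein--Glaser framework, where an arbitrary local polynomial may be added to the amplitude, electromagnetic gauge invariance alone does not fix the constant \cite{DDG}. The studies of surface terms in the unitary gauge known to us treat individual amplitudes of low multiplicity, diagram by diagram. Such a treatment does not extend by itself to more legs, since the rank of the divergent tensor integrals grows without bound.

Our purpose is to solve the problem for all one-particle irreducible W loops with Higgs, photon and Z legs. We obtain four results.
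\begin{enumerate}
\item In a common routing all these amplitudes depend on just three surface terms, and three Ward identities at zero momentum imply all the others.
\item For real photons the ambiguity is given at every multiplicity by Eqs.~(\ref{DeltaH}) and (\ref{Delta4}), and the Ward identity of each amplitude removes it. The $H\to\gamma\gamma$ result of \cite{CCNS} is the lowest case.
\item Gauge invariance for all routings is equivalent to MRI, and both amount to infinitely many independent conditions.
\item If the diagrams are routed independently, a case left aside in \cite{CCNS}, gauge invariance of the $H\to\gamma\gamma$ amplitude does not determine it.
\end{enumerate}
The main tool is a Stueckelberg representation of the W propagator. It is a standard device for computing effective actions of massive vector fields \cite{BNS,RS}, closely related to the background Feynman gauge \cite{DWD}. Here it serves as an identity between integrands, so that no shift of the loop momentum is made.

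Section \ref{general} defines the regularizations we consider and Section \ref{Wloop} treats the general W loop. Real photons are studied in Sections \ref{Higgs} and \ref{Photon}, and independent routings in Section \ref{Routing}. We conclude in Section \ref{Conclusion}. The operator algebra is collected in the Appendix.

\section{Regularization dependent integrals of arbitrary rank}
\label{general}

We work in Euclidean space and write $u=k^2+M^2$, where $M$ is the W mass. External momenta may be complex. They are taken small enough that no denominator vanishes for real $k$, and physical values are reached by analytic continuation. The ambiguities are polynomials and are unaffected by this step.

An \emph{integrand} is a polynomial in $k^2$ and in the products of $k$ with external vectors, divided by factors $(k+P_i)^2+m_i^2$ with $m_i>0$. As usual in IReg, $k^2$ is replaced by $u-M^2$ and is not regarded as the trace of $k_\mu k_\nu$; see \cite{BCP} for why this is necessary. To make the rule precise, let $k$ and the internal indices live in $D>4$ dimensions and the external vectors in four. Then $u$ and the four physical components of $k$ are independent variables. Integrands depend on $D$ at most linearly, through $\delta_{\mu\mu}$. Identities valid for all $D>4$ therefore remain valid when we set $\delta_{\mu\mu}=4$, as we do throughout.

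Expanding the denominators around $u$ turns an integrand $f$ into a unique series of monomials
\begin{equation}
\frac{k_{\mu_1}\cdots k_{\mu_s}}{u^n},\qquad n\in\mathbb{Z}.
\end{equation}
We call $s-2n$ the \emph{degree} of the monomial and $s-n$ its \emph{excess}. Their largest values in the series are denoted by $\deg f$ and $\exc f$. Both are subadditive under products, and neither is raised by a shift of $k$ or by a contraction of indices. The pair $(\deg,\exc)$ equals $(-2,-1)$ for a scalar propagator, $(1,1)$ for $k_\mu$ and $(2,1)$ for $k^2$. Thus $\exc f\le0$ expresses the familiar property of the Feynman gauge that the tensor rank does not exceed the number of propagators.

A \emph{regularization} is a linear map $\R$ on integrands with two properties. It equals $\int d^4k/(2\pi)^4$ when $\deg f\le-5$. It is also Lorentz covariant, meaning that it annihilates monomials of odd rank and that
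\begin{equation}
\R\left[\frac{k_{\mu_1}\cdots k_{\mu_{2r}}}{u^n}\right]=I_{r,n}\,\delta_{\mu_1\ldots\mu_{2r}},
\end{equation}
where $\delta_{\mu_1\ldots\mu_{2r}}$ is the sum over all pairings of Kronecker deltas. Every integrand is uniquely a finite sum of monomials of degree $\ge-4$ plus a convergent remainder. Hence any choice of the constants $I_{r,n}$ with $n\le r+2$ defines exactly one regularization. This is the setting of \cite{CCNS}. It includes DReg and the sharp cutoff, up to terms that vanish when the regulator is removed.

Following \cite{Ferreira}, the surface terms are defined by
\begin{equation}
\R\left[\partial^k_{\mu_0}\frac{k_{\mu_1}\cdots k_{\mu_{2r+1}}}{u^n}\right]=\Gamma_\omega^{(2r+2)}\,\delta_{\mu_0\ldots\mu_{2r+1}},
\qquad
\Gamma_\omega^{(2r+2)}=I_{r,n}-2nI_{r+1,n+1},
\label{ST}
\end{equation}
with $\partial^k_\mu=\partial/\partial k_\mu$ and $\omega=4+2r-2n$. The logarithmic ($\omega=0$) and quadratic ($\omega=2$) ones are independent parameters. Three combinations will be important:
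\begin{equation}
\Gamma_2\equiv\Gamma_2^{(2)},\qquad \Gamma_0\equiv\Gamma_0^{(2)},\qquad
\Xi\equiv\Gamma_0^{(2)}-4\Gamma_0^{(4)}=I_{0,2}-8I_{1,3}+24I_{2,4}.
\end{equation}
Direct differentiation gives
\begin{equation}
\R\Big[\partial^k_\alpha\frac{k_\mu}{u}\Big]=\Gamma_2\delta_{\alpha\mu},\quad
\R\Big[\partial^k_\alpha\partial^k_\beta\frac1u\Big]=-2\Gamma_0\delta_{\alpha\beta},\quad
\R\Big[\partial^k_\alpha\partial^k_\beta\partial^k_\gamma\frac{k_\mu}{u}\Big]=-2\,\Xi\,\delta_{\alpha\beta\gamma\mu}.
\label{basic}
\end{equation}
A sharp cutoff has $\Gamma_0=1/32\pi^2$ and $\Xi=1/96\pi^2$. In DReg all surface terms vanish.

To each $\R$ we associate a reference regularization $\R_0$. It has the same constants, except that $I_{r,r+1}$ and $I_{r,r+2}$ for $r\ge1$ are redefined recursively through (\ref{ST}) so that all $\Gamma_2^{(s)}$ and $\Gamma_0^{(s)}$ vanish. We call $\Delta=\R-\R_0$ the \emph{ambiguity}. It is nonzero only on monomials of degree $-2$ and $-4$. The numbers $\Delta I_{r,r+1}$ and $\Delta I_{r,r+2}$ are linear combinations of the $\Gamma_2^{(s)}$ and of the $\Gamma_0^{(s)}$, respectively, with $s\le 2r$. The corresponding monomials have excess $r-1$ and $r-2$, so
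\begin{equation}
\exc f\le0\quad\Longrightarrow\quad \Delta[f]\ \text{is a linear combination of}\ \Gamma_2,\ \Gamma_0,\ \Xi .
\label{three}
\end{equation}

Consider finally a shift in an integrand with $\deg f\le0$. Taylor's formula gives
\begin{equation}
\R[f(k+a)-f(k)]=\sum_{l=1}^{4}\frac1{l!}\,\R\big[(a\cdot\partial^k)^l f\big],
\label{Taylor}
\end{equation}
because the remainder is convergent and is the derivative of a function falling as $k^{-4}$. Each term on the right is the derivative of an integrand of degree $\le0$. The part of that integrand with degree $\le-4$ drops out by Gauss' theorem. Its monomials of degree $0$ and $-2$ have derivatives of odd rank, which also drop out. Those of degree $-1$ and $-3$ give quadratic and logarithmic surface terms. Therefore
\begin{equation}
\R_0[f(k+a)]=\R_0[f(k)]\qquad\text{if }\deg f\le0 .
\label{shift}
\end{equation}
For a general $\R$, the same argument shows that a shift produces only logarithmic surface terms if $\deg f\le-2$, and has no effect if $\deg f\le-4$.

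\section{W loops with neutral external legs}
\label{Wloop}

In the unitary gauge the charged W couples to the neutral bosons through $\rho=M+gH/2$ and $A_\mu=gW^3_\mu$. The latter is a linear combination of the photon and the Z, so a vector leg may stand for either. With $\Pi_\mu=-i\partial_\mu+A_\mu$, the quadratic Lagrangian is $W^\dagger_\mu(K+\rho^2)_{\mu\nu}W_\nu$, where
\begin{equation}
K_{\mu\nu}=\Pi^2\delta_{\mu\nu}-2\Pi_\nu\Pi_\mu+\Pi_\mu\Pi_\nu .
\label{K}
\end{equation}
We take $\rho-M$ and $A$ to be sums of plane waves, one for each leg. An amplitude is the part of $\operatorname{Tr}\ln(K+\rho^2)$ that is linear in each wave. It is \emph{transverse} if it vanishes whenever a polarization $\eps_i$ is replaced by the momentum $p_i$.

We first note that every diagram has degree $\le0$. The free propagator is
\begin{equation}
G^0_{\mu\nu}(q)=\frac{\delta_{\mu\nu}+q_\mu q_\nu/M^2}{q^2+M^2}.
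\end{equation}
Assign each denominator to its line and each factor $q$ to the adjacent vertex. A vertex without derivatives then has degree at most two. So does the cubic gauge vertex, since its only possible term of degree three is $k_\mu(2\eps\cdot k\,\delta_{\mu\nu}-\eps_\mu k_\nu-k_\mu\eps_\nu)k_\nu=0$. There are as many lines as vertices, which proves the bound. It also applies to each separate term of a quartic vertex. By (\ref{shift}), the value that $\R_0$ assigns to an amplitude does not depend on how its diagrams are routed.

To define a common routing we mark one external leg, choosing a Higgs leg if there is one. Let $G=(K+\rho^2)^{-1}$. Varying $\operatorname{Tr}\ln(K+\rho^2)$ with respect to the marked field gives the operator $2\rho\,G_{\mu\mu}$ for a Higgs leg and
\begin{equation}
J_\lambda[G]=\Pi_\lambda G_{\mu\mu}+G_{\mu\mu}\Pi_\lambda-2\Pi_\mu G_{\lambda\mu}-2G_{\mu\lambda}\Pi_\mu+\Pi_\mu G_{\mu\lambda}+G_{\lambda\mu}\Pi_\mu
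\label{J}
\end{equation}
for a vector leg. The symbol of an operator $O$ is
\begin{equation}
\sigma[O](x,k)=e^{-ikx}\,O\,e^{ikx}.
\end{equation}
The integrand in the \emph{common routing} is the part of $\sigma[2\rho G_{\mu\mu}]$ or $\sigma[J_\lambda]$ that is multilinear in the unmarked legs, evaluated at $x=0$ and momentum $k+\chi$. Here $\chi$ is any linear combination of external momenta. In terms of diagrams, the momentum just after the marked leg is always $k+\chi$. If a marked vector leg sits on a quartic vertex, that vertex is split into the two orderings displayed in (\ref{K}). For $H\to\gamma\gamma$ this is the routing of \cite{DS,CCNS}.

In the Appendix we show, for arbitrary $\rho$ and $A$, that
\begin{equation}
G_{\mu\nu}=G'_{\mu\nu}+\Pi_\mu Z\,\Pi_\nu ,
\label{split}
\end{equation}
where the symbols of $G'$ and $Z$ have degree $\le-2$ and excess $\le-1$ at every order in the external fields. We also show, with $\nabla_\mu O=[\Pi_\mu,O]$, $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$ and $j_\mu=-\partial_\nu F_{\nu\mu}$, that
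\begin{align}
\Pi_\mu Z\,\Pi_\mu&=\tfrac12(\Pi^2Z+Z\,\Pi^2)-\tfrac12\nabla^2Z,
\label{id1}\\
J_\lambda[\Pi Z\Pi]&=(\nabla^2\delta_{\lambda\mu}-2\nabla_\mu\nabla_\lambda+\nabla_\lambda\nabla_\mu)(Z\,\Pi_\mu)-Zj_\lambda .
\label{id2}
\end{align}
These identities contain all the cancellations we need. Indeed,
\begin{equation}
\sigma[\nabla_\mu O]=-i\partial_\mu\sigma[O]+\sigma[A_\mu O-OA_\mu],
\label{nabla}
\end{equation}
so $\nabla_\mu$ only multiplies by external vectors and shifts $k$. It raises neither degree nor excess. A factor $\Pi_\mu$ or $\Pi^2$ raises the excess by at most one, and the degree by at most one or two. Each term of (\ref{id1}), (\ref{id2}) and $J_\lambda[G']$ has at most one such factor. Hence every commonly routed integrand satisfies
\begin{equation}
\deg f\le0,\qquad \exc f\le0 .
\label{bound}
\end{equation}
By (\ref{three}), its ambiguity involves only $\Gamma_2$, $\Gamma_0$ and $\Xi$.

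We next impose gauge invariance. Setting $\eps=p$ on an unmarked leg amounts to the variation $\delta\Pi_\mu=[\Pi_\mu,e^{ipx}]$, under which $\delta O=[O,e^{ipx}]$. The integrand therefore becomes $f'(k+p)-f'(k)$, where $f'$ is the integrand without that leg, and $\R_0$ annihilates it. Since $\R_0$ is insensitive to the choice of marked leg, all its amplitudes are transverse in every leg. If $\Gamma_2=\Gamma_0=\Xi=0$, the same is then true of $\R$ in the common routing.

Conversely, differentiating the Ward identity shows that a transverse amplitude with two or more vector legs vanishes when all momenta are zero. For constant $A$ and $\rho=M$ we have $\sigma[G]=G^0(q)$ with $q=k+A$, so that
\begin{equation}
\sigma[G_{\mu\mu}]=\frac1{M^2}+\frac{3}{q^2+M^2},\qquad \sigma[J_\lambda]=\frac{6q_\lambda}{q^2+M^2}.
\end{equation}
Expanding in $A$ and using (\ref{basic}), the $A$ dependent terms are
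\begin{equation}
\R\,\sigma[G_{\mu\mu}]\to-3\Gamma_0A^2,\qquad \R\,\sigma[J_\lambda]\to6\Gamma_2A_\lambda-6\,\Xi A^2A_\lambda .
\label{zero}
\end{equation}
We have reached our first result.

\medskip
\noindent\emph{In the common routing, the ambiguity of every W amplitude with Higgs, photon and Z legs, on or off shell, is a linear combination of $\Gamma_2$, $\Gamma_0$ and $\Xi$. The following are equivalent: (i) all these amplitudes are transverse; (ii) the $\gamma\gamma$, $H\gamma\gamma$ and $\gamma\gamma\gamma\gamma$ amplitudes vanish at zero momentum; (iii) $\Gamma_2=\Gamma_0=\Xi=0$.}
\medskip

When (iii) holds, the regularization enters only through the scalar integrals $I_{0,0}$, $I_{0,1}$ and $I_{0,2}$. The same three conditions were found in \cite{Ferreira} to suffice for the photon amplitudes of QED. There each fermion loop obeys (\ref{bound}) separately, whereas here (\ref{bound}) results from cancellations among diagrams. Fermion loops with Higgs insertions also obey (\ref{bound}). Condition (iii) thus removes the ambiguity from all charged loops of the Standard Model with Higgs and photon legs.

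\section{Higgs bosons and real photons}
\label{Higgs}

We now consider $N_H\ge1$ Higgs bosons with arbitrary momenta and $N_\gamma\ge2$ real photons. Then $p_i^2=p_i\cdot\eps_i=0$, so $j_\mu=0$. We say that a symbol has \emph{weight} $w$, and write $\Ord_w$, if for every $m$ its part with $m$ photons has degree at most $w-m$. Let
\begin{equation}
q=k+A(x),\qquad \phi=\frac1{q^2+M^2},\qquad s_\mu=q_\mu\phi,\qquad b_\mu=\frac{\partial_\mu\rho}{\rho},
\end{equation}
and let a comma denote differentiation with respect to $q$. As shown in the Appendix, the sum of all diagrams reduces to
\begin{equation}
\sigma[G_{\mu\mu}]=\frac1{\rho^2}+3\phi+\frac1{\rho^2}\Big[\tfrac12F_{\mu\alpha}F_{\mu\beta}\,\phi_{,\alpha\beta}-b_\mu F_{\mu\alpha}\,\phi_{,\alpha}-(\partial\cdot b)\,\phi-\partial_\alpha b_\mu\, s_{\mu,\alpha}\Big]+\Ord_{-3}.
\label{symH}
\end{equation}
The first term contains no photon and the rest has weight $-2$. The integrand therefore has degree at most $-2-N_\gamma$, whatever the number of Higgs bosons. For $N_\gamma\ge3$ it is absolutely convergent.

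For $N_\gamma=2$ the divergence is logarithmic, so $\chi$ is irrelevant, and the term $\Ord_{-3}$ is convergent. The displayed terms are expanded with $\phi=e^{A\cdot\partial^k}u^{-1}$ and $s_\mu=e^{A\cdot\partial^k}(k_\mu/u)$. At second order in $A$, each of them is one of the last two total derivatives in (\ref{basic}). The amplitude is thus a convergent integral, which equals its value in DReg, plus the multilinear part of
\begin{align}
\Delta\,\sigma[2\rho G_{\mu\mu}]={}&-2\Gamma_0\Big[3\rho A^2+\frac1\rho\big(F_{\mu\nu}F_{\mu\nu}-2b_\mu F_{\mu\nu}A_\nu-A^2\,\partial\cdot b\big)\Big]\nonumber\\
&+\frac{2\,\Xi}{\rho}\Big[A^2\,\partial\cdot b+2A_\mu A_\nu\,\partial_\mu b_\nu\Big].
\label{DeltaH}
\end{align}

Suppose that the amplitude is transverse for one given $N_H$. Its $\R_0$ value is transverse, so its ambiguity must be transverse too. Take the photon momenta and the unmarked Higgs momenta as independent variables. By scaling the photon momenta, the part $\eps_{1\mu}C_{\mu\nu}\eps_{2\nu}$ of the ambiguity that does not depend on them must be transverse by itself. Thus $p_{1\mu}C_{\mu\nu}p_{2\nu}=0$ for all null $p_1$ and $p_2$, which forces $C=0$. Up to a factor, $C_{\mu\nu}$ is the multilinear part of
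\begin{equation}
-3\Gamma_0\,\rho\,\delta_{\mu\nu}+(\Gamma_0+\Xi)\,\delta_{\mu\nu}\,\frac{\partial\cdot b}{\rho}+2\,\Xi\,\frac{\partial_\mu b_\nu}{\rho}.
\end{equation}
For $N_H=1$ we have $b=0$, so $\Gamma_0=0$ and (\ref{DeltaH}) vanishes. For $N_H\ge2$, give one unmarked Higgs boson momentum $\ell$ and the others momentum zero. Then $\partial_\mu b_\nu/\rho$ becomes $-\ell_\mu\ell_\nu\,(\partial/\partial M)^{N_H-2}M^{-2}$, which is not zero. The structures $\ell_\mu\ell_\nu$ and $\ell^2\delta_{\mu\nu}$ now give $\Xi=0$ and $\Gamma_0=0$. We conclude the following.

\medskip
\noindent\emph{In the common routing, the amplitudes with $N_H\ge1$ and $N_\gamma\ge3$ are the same in every regularization. For $N_\gamma=2$ the ambiguity is (\ref{DeltaH}), and for each $N_H$ the amplitude is transverse if and only if it takes its DReg value.}
\medskip

To compare with earlier work, take $N_H=1$ and let $\mathcal T=(\eps_1\cdot p_2)(\eps_2\cdot p_1)-(p_1\cdot p_2)(\eps_1\cdot\eps_2)$. Omitting the factor $2M$ and inserting the known DReg value \cite{SVVZ,MZW}, we find
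\begin{align}
\mathcal M&=\frac{\mathcal T\,F_W}{16\pi^2M^2}-\Gamma_0\Big[6\,\eps_1\cdot\eps_2+\frac{4\mathcal T}{M^2}\Big],
\label{Hgg}\\
F_W&=2+\frac3\tau+\frac{3(2\tau-1)}{\tau^2}\arcsin^2\!\sqrt\tau,\qquad \tau=-\frac{(p_1+p_2)^2}{4M^2}.\nonumber
\end{align}
The two terms in the bracket are those of \cite{CCNS}, with the same ratio after continuation to Minkowski space. With the cutoff value $\Gamma_0=1/32\pi^2$ the second one cancels the constant $2$, as in \cite{GWW}. The surface term $\Xi$ first appears in $\gamma\gamma\to HH$.

\section{Photon scattering}
\label{Photon}

For real photons alone we set $\rho=M$ and mark one photon. The Appendix gives
\begin{equation}
\sigma[J_\lambda]=6s_\lambda+\frac1{M^2}\Big[2\,\partial_\mu F_{\lambda\beta}\,s_{\mu,\beta}-F_{\mu\alpha}F_{\mu\beta}\,s_{\lambda,\alpha\beta}\Big]+\Ord_{-2}.
\label{symJ}
\end{equation}
This has weight $-1$. There are $N_\gamma-1$ unmarked photons, so the integrand has degree at most $-N_\gamma$. For $N_\gamma=4$ the term $\Ord_{-2}$ is convergent and each displayed term is a third derivative of $k_\mu/u$. Using (\ref{basic}) and $j_\mu=0$,
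\begin{equation}
\Delta\,\sigma[J_\lambda]=-2\,\Xi\Big\{3A^2A_\lambda+\frac1{M^2}\big[2A_\mu A_\nu\,\partial_\mu F_{\lambda\nu}-F_{\mu\nu}F_{\mu\nu}A_\lambda-2F_{\mu\lambda}F_{\mu\nu}A_\nu\big]\Big\}.
\label{Delta4}
\end{equation}
If the amplitude is transverse on shell, scaling the momenta shows that the term without derivatives must be transverse by itself. For $\eps_i=p_i$ that term is proportional to $\Xi\,[(p_1\cdot p_2)^2+(p_1\cdot p_3)^2+(p_1\cdot p_4)^2]$, so $\Xi=0$.

\medskip
\noindent\emph{In the common routing, the W loop with five or more real photons is absolutely convergent. With four it is transverse if and only if $\Xi=0$, and it then takes its DReg value.}
\medskip

The condition $\Xi=0$ is the relation $\Gamma_0^{(2)}=4\Gamma_0^{(4)}$ obtained in \cite{CCNS} for the electron loop. The quartically divergent W diagrams require nothing more than the logarithmically divergent box of QED.

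\section{Independent momentum routings}
\label{Routing}

We now allow each diagram its own shift of $k$ and compare three properties of a regularization:
\begin{enumerate}
\item[(a)] every W diagram with neutral legs is unchanged by every shift (MRI);
\item[(b)] all the amplitudes, on and off shell, are transverse for every choice of shifts linear in the external momenta;
\item[(c)] $\Gamma_2^{(s)}=\Gamma_0^{(s)}=0$ for all $s$.
\end{enumerate}
Property (c) says that $\R=\R_0$, so it implies (a) and (b) by Section \ref{Wloop}.

For the converses we first show that (a) and (b) each imply $\Gamma_2=\Gamma_0=\Xi=0$. Under (b) this follows from (\ref{zero}), since all routings coincide at zero momentum. Under (a) it follows from the same equation, because shifting the one-point diagrams by $a$ is the same as introducing a constant field $A=a$.

Next take $2N$ off-shell photons, $N$ with momentum $p$ and $N$ with momentum $-p$, all with polarization $p$. Consider a diagram made of $N$ quartic vertices, each absorbing a pair of opposite momenta. All its lines carry the same momentum. Up to a nonzero constant its integrand is
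\begin{equation}
f_N(k)=\tr\big\{[G^0(k)\,(p^2-p\otimes p)]^N\big\}=\frac{2(p^2)^N}{u^N}+\frac1{M^{2N}}\Big[p^2-\frac{(p\cdot k)^2}{u}\Big]^N,
\end{equation}
as one sees from the eigenvalues of $G^0$ projected orthogonally to $p$. It has excess $N$. Both (a) and (b) require
\begin{equation}
\R[f_N(k+tp)-f_N(k)]=0\qquad\text{for all }t.
\label{ring}
\end{equation}
In case (b) the reason is that the whole amplitude must vanish for these polarizations, whether or not this one diagram is shifted. By (\ref{shift}) we may replace $\R$ by $\Delta$ in (\ref{ring}).

Suppose that $\Delta$ vanishes on all monomials of excess less than $N$, which we have just shown for $N=1$. The terms of excess $N$ in $f_N(k+tp)$ are
\begin{equation}
\frac{(-1)^N}{M^{2N}}\sum_{l\ge0}\binom{-N}{l}(2t)^l\,\frac{(p\cdot k)^{2N+l}}{u^{N+l}} .
\end{equation}
Equation (\ref{ring}) therefore becomes
\begin{equation}
\sum_{l=2,4}\binom{-N}{l}(2t)^l\,(2N+l-1)!!\;(p^2)^{N+l/2}\;\Delta I_{N+l/2,\,N+l}=0 .
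\end{equation}
The two powers of $t$ give $\Delta I_{N+1,N+2}=\Delta I_{N+2,N+4}=0$. These belong to the only monomials of excess $N$ on which $\Delta$ could be nonzero. By induction $\Delta=0$, which is (c).

\medskip
\noindent\emph{Properties (a), (b) and (c) are equivalent. They impose infinitely many independent conditions, whereas gauge invariance in the common routing imposes three.}
\medskip

For example, a regularization with $\Gamma_2=\Gamma_0=\Xi=0$ and $\Gamma_2^{(4)}\ne0$ violates MRI. Yet all its commonly routed amplitudes are transverse and have zero ambiguity.

It remains to ask whether gauge invariance fixes $H\to\gamma\gamma$ when the three diagrams are given definite but different routings. Choose a regularization with
\begin{equation}
\Gamma_0^{(s)}=0\ \text{ for all } s,\qquad \Gamma_2^{(4)}=\tfrac14\Gamma_2 ,
\label{example}
\end{equation}
and $\Gamma_2$ arbitrary. It satisfies both conditions imposed in \cite{CCNS}, namely $\Gamma_0=0$ and $\Xi=0$. Let $P=p_1+p_2$. In the common routing with $\chi=-P/2$ the amplitude is the standard one, by (\ref{Hgg}). The diagram with the quartic vertex contributes to it the integrand
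\begin{equation}
f(k)=-\tr\big[G^0(k+P/2)\,(2\eps_1\cdot\eps_2-\eps_1\otimes\eps_2-\eps_2\otimes\eps_1)\,G^0(k-P/2)\big].
\end{equation}
This is even in $k$, so
\begin{equation}
f(k)=\frac{2}{M^4}\Big[\frac{(\eps_1\cdot k)(\eps_2\cdot k)}{u}-\eps_1\cdot\eps_2\Big]+(\text{degree}\le-2).
\end{equation}
Now shift this diagram alone by a vector $a$. All logarithmic surface terms vanish, so in (\ref{Taylor}) only the term $l=2$ acting on the bracket survives. Expanding to second order in $a$,
\begin{align}
\R\Big[\tfrac12(a\cdot\partial^k)^2\frac{k_\mu k_\nu}{u}\Big]&=(I_{0,1}-4I_{1,2}+8I_{2,3})\,a_\mu a_\nu-(I_{1,2}-4I_{2,3})\,a^2\delta_{\mu\nu}\nonumber\\
&=(\Gamma_2-2\Gamma_2^{(4)})\,a_\mu a_\nu-\Gamma_2^{(4)}a^2\delta_{\mu\nu}.
\end{align}
Take $a=P/2$, so that one line of the diagram carries momentum $k$. With (\ref{example}) the change is $\Gamma_2\mathcal T/4M^4$, and the complete amplitude becomes
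\begin{equation}
\mathcal M=\frac{\mathcal T}{16\pi^2M^2}\Big[F_W+\frac{4\pi^2\Gamma_2}{M^2}\Big].
\label{wrong}
\end{equation}

\medskip
\noindent\emph{The amplitude (\ref{wrong}) is Bose symmetric and exactly transverse without any subtraction, and its constant term is arbitrary. For $\Gamma_2=-M^2/2\pi^2$ it is the amplitude of \cite{GWW}.}
\medskip

The common routing is thus an essential hypothesis of the argument in \cite{CCNS}. The example lends no support to a nonstandard decay rate, since by (\ref{zero}) any $\Gamma_2\neq0$ violates the Ward identity of the photon self-energy.

\section{Concluding remarks}
\label{Conclusion}

The W diagrams of the unitary gauge involve an infinite set of surface terms, but a common routing cancels all except three before any integration is made. The two processes studied in \cite{CCNS} fix two of the three, and the vanishing of the photon mass fixes the last. No amplitude with more Higgs, photon or Z legs imposes a further condition. The remaining surface terms matter only when diagrams are routed independently, and their vanishing is exactly what makes the routing irrelevant.

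Our results hold at one loop, for neutral external legs, and for regularizations that act linearly on the integrand and give the same value to the same basic integral wherever it occurs. They do not conflict with \cite{PPP,DDG}, where more freedom is allowed. We have not treated external W bosons or higher loops.

\appendix
\section{Explicit reduction of the W loop integrands}

All operators below are formal series in the external fields. No trace in $x$ is taken and no loop momentum is shifted.

\subsection{The propagator}

From (\ref{K}) and $[\Pi_\mu,\Pi_\nu]=-iF_{\mu\nu}$ we have
\begin{equation}
K_{\mu\nu}\Pi_\nu=\Pi_\nu K_{\nu\mu}=[\Pi_\nu,[\Pi_\nu,\Pi_\mu]]=j_\mu .
\end{equation}
On pairs consisting of a vector and a scalar, define
\begin{equation}
S=\begin{pmatrix}\delta_{\mu\nu}&\Pi_\mu\rho^{-1}\\ \Pi_\nu&-\rho\end{pmatrix},\qquad
\bar S=\begin{pmatrix}\delta_{\mu\nu}&\Pi_\mu\\ \rho^{-1}\Pi_\nu&-\rho\end{pmatrix},\qquad
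L=\bar S\begin{pmatrix}K+\rho^2&0\\0&1\end{pmatrix}S .
\end{equation}
At zero field $S$ and $\bar S$ have determinant $-u/M$, so they are invertible as formal series. Hence $SL^{-1}\bar S=\operatorname{diag}(G,1)$. Multiplying out $L$ with
\begin{equation}
\Pi_\mu\rho^{-1}=\rho^{-1}(\Pi_\mu+ib_\mu),\qquad \rho^{-1}\Pi_\mu=(\Pi_\mu-ib_\mu)\rho^{-1},
\label{move}
\end{equation}
one finds
\begin{equation}
L=\begin{pmatrix}(\Pi^2+\rho^2)\delta_{\mu\nu}-2iF_{\mu\nu}&\quad j_\mu/\rho+2i\partial_\mu\rho\\ j_\nu/\rho-2i\partial_\nu\rho&\quad\Pi^2+U+\rho^{-1}j\cdot\Pi\,\rho^{-1}\end{pmatrix},\qquad U=\rho^2+\partial\cdot b+b^2 .
\label{L}
\end{equation}
Denote the vector, mixed and scalar blocks of $L^{-1}$ by $X_{\mu\nu}$, $Y_\mu$, $\bar Y_\nu$ and $z$. Then
\begin{equation}
G_{\mu\nu}=X_{\mu\nu}+Y_\mu\rho^{-1}\Pi_\nu+\Pi_\mu\rho^{-1}\bar Y_\nu+\Pi_\mu\rho^{-1}z\,\rho^{-1}\Pi_\nu .
\label{G}
\end{equation}

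Expand $L^{-1}$ around $(-\partial^2+M^2)^{-1}$. Each term has one more scalar propagator than it has vertices. By (\ref{L}), a diagonal vertex contains at most one power of $k$ and an off-diagonal vertex contains none. So $X$ and $z$ have $\deg\le-2$ and $\exc\le-1$. The blocks $Y$ and $\bar Y$ contain at least one off-diagonal vertex, so they have $\deg\le-4$ and $\exc\le-2$. This proves (\ref{split}), with $Z=\rho^{-1}z\rho^{-1}$ and with $G'$ the sum of the first three terms of (\ref{G}).

\subsection{The longitudinal terms}

Equation (\ref{id1}) is a rearrangement of $\nabla^2Z=\Pi^2Z-2\Pi_\mu Z\Pi_\mu+Z\Pi^2$. For (\ref{id2}), expand the commutators on an arbitrary operator $B_\mu$:
\begin{align}
\nabla^2B_\lambda-2\nabla_\mu\nabla_\lambda B_\mu+\nabla_\lambda\nabla_\mu B_\mu
={}&\Pi^2B_\lambda-2\Pi_\mu\Pi_\lambda B_\mu+\Pi_\lambda\Pi_\mu B_\mu\nonumber\\
&-2\Pi_\mu B_\lambda\Pi_\mu+\Pi_\mu B_\mu\Pi_\lambda+\Pi_\lambda B_\mu\Pi_\mu\nonumber\\
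&+B_\lambda\Pi^2-2B_\mu\Pi_\lambda\Pi_\mu+B_\mu\Pi_\mu\Pi_\lambda .
\end{align}
For $B_\mu=Z\Pi_\mu$, the first two lines are the six terms of (\ref{J}) with $G_{\mu\nu}$ replaced by $\Pi_\mu Z\Pi_\nu$. The third line is $Zj_\lambda$.

\subsection{Real photons}

Symbols multiply according to
\begin{equation}
\sigma[O_1O_2]=\sigma[O_1](x,k-i\partial)\,\sigma[O_2]=\sigma[O_1]\sigma[O_2]-i\,\partial^k_\alpha\sigma[O_1]\,\partial_\alpha\sigma[O_2]+\ldots
\label{product}
\end{equation}
Weights add in the first term, and each derivative in $k$ lowers the weight by one. The operators $\Pi$, $A$ and $F$ have weight one. Functions of $\rho$ and its derivatives have weight zero. For a function $c(x)$, the leading term of $\sigma[[c,O]]$ is $i\,\partial_\alpha c\,\partial^k_\alpha\sigma[O]$. Together with (\ref{nabla}), this shows that $\nabla_\mu$ does not raise the weight, and that on a leading symbol $c(x)v(q)$ it acts as
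\begin{equation}
\nabla_\mu:\quad c\,v\ \longmapsto\ -i(\partial_\mu c)\,v-i\,c\,F_{\mu\alpha}\,v_{,\alpha}.
\label{rule}
\end{equation}

The operator $z_0=(\Pi^2+M^2)^{-1}$ has weight $-2$, since its vertices have weight $2$. By (\ref{product}), $\sigma[z_0]=\phi+\Ord_{-3}$. For $j=0$, the difference between $L$ and $\Pi^2+M^2$ has weight one in the vector block and weight zero in the others. Expanding in this difference gives
\begin{equation}
\sigma[X_{\mu\nu}]=\delta_{\mu\nu}\phi+\Ord_{-3},\qquad \sigma[z]=\phi+\Ord_{-3},\qquad \sigma[Y],\ \sigma[\bar Y]=\Ord_{-4}.
\label{blocks}
\end{equation}
The first three terms of (\ref{G}) thus contribute $4\phi+\Ord_{-3}$ to $\sigma[G_{\mu\mu}]$. By (\ref{move}), the last one contributes $\rho^{-1}Q\rho^{-1}$, where
\begin{equation}
Q=\Pi_\mu z\,\Pi_\mu+b_\mu z\,b_\mu-i(\nabla_\mu z)\,b_\mu+i[b_\mu,z\,\Pi_\mu].
\end{equation}
The scalar blocks of $LL^{-1}=L^{-1}L=1$ read $\Pi^2z=1-Uz+\Ord_{-4}$ and $z\Pi^2=1-zU+\Ord_{-4}$. We insert them in (\ref{id1}), written for $z$. From (\ref{rule}) and $j=0$, the leading symbols of $\nabla_\mu z$ and $\nabla^2z$ are $-iF_{\mu\alpha}\phi_{,\alpha}$ and $-F_{\mu\alpha}F_{\mu\beta}\phi_{,\alpha\beta}$. Therefore
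\begin{equation}
\sigma[Q]=1-(\rho^2+\partial\cdot b)\,\phi+\tfrac12F_{\mu\alpha}F_{\mu\beta}\,\phi_{,\alpha\beta}-b_\mu F_{\mu\alpha}\,\phi_{,\alpha}-\partial_\alpha b_\mu\,s_{\mu,\alpha}+\Ord_{-3},
\end{equation}
which gives (\ref{symH}).

Finally let $\rho=M$ and $j=0$. Then $L$ is block diagonal and $G_{\mu\nu}=X_{\mu\nu}+\Pi_\mu z_0\Pi_\nu/M^2$. Equations (\ref{J}) and (\ref{blocks}) give $\sigma[J_\lambda[X]]=6s_\lambda+\Ord_{-2}$. For the second term we use (\ref{id2}). The leading symbol of $z_0\Pi_\mu$ is $s_\mu$, and applying (\ref{rule}) twice,
\begin{equation}
\sigma[\nabla_\kappa\nabla_\nu(z_0\Pi_\mu)]=-\partial_\kappa F_{\nu\beta}\,s_{\mu,\beta}-F_{\kappa\alpha}F_{\nu\beta}\,s_{\mu,\alpha\beta}+\Ord_{-2}.
\end{equation}
Since $s_\mu$ is the gradient of $\frac12\ln(q^2+M^2)$, its derivatives are totally symmetric and vanish when contracted with both indices of one $F$. The three terms of (\ref{id2}) containing $\nabla$ therefore give $-F_{\mu\alpha}F_{\mu\beta}s_{\lambda,\alpha\beta}$, $2\partial_\mu F_{\lambda\beta}s_{\mu,\beta}$ and zero, in that order. This proves (\ref{symJ}).

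\end{document}
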